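\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\hdef}[1]{\textbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tW}{\widetilde{W}}

\tikzset{vertex/.style={circle,draw,thick,minimum size=1.5em,inner sep=1pt}}
\tikzset{qarrow/.style={->,>=stealth,thick,shorten <=3pt,shorten >=3pt}}

\begin{document}

\title[Peelable quivers, sink-recurrence, and local-acyclicity]{On peelable quivers, sink-recurrence, and local-acyclicity}
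\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sink-recurrent quiver, peelable quiver, class $\PP$, locally-acyclic}
\subjclass[2020]{Primary 13F60}

\begin{abstract}
A quiver is peelable if it can be reduced to the empty quiver by mutating and deleting sinks. It is sink-recurrent if, recursively, each sink may also be deleted together with its neighbors. The second condition produces an open cover of the cluster variety and implies local-acyclicity. Every sink-recurrent quiver is peelable, and Hu and Shende recently pointed out that they knew of no counterexample to the converse.

We show that the converse holds for quivers with at most five vertices, and fails for infinitely many mutation classes on each larger number of vertices. The main step is a general descent theorem: if the arrow multiplicities at a sink have a common factor, then sink-recurrence and local-acyclicity both pass to the quiver of non-neighbors of that sink. We also prove that every quiver in the Kontsevich--Soibelman class $\PP$ is a full subquiver of a peelable quiver.
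\end{abstract}
\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1,FZ4} are commutative rings built from a \emph{quiver}, that is, a finite directed graph without loops or $2$-cycles. One places a variable at each vertex and repeatedly applies an operation called \emph{mutation}, which replaces one variable and changes the arrows near it. The \emph{cluster variables} that arise generate the cluster algebra $\A$. It lies inside the \emph{upper cluster algebra} $\U$ of \cite{BFZ}, whose elements are Laurent polynomials at every stage of this process.

Much of what is known about the geometry of $\A$ is proved by induction on the quiver. Muller \cite{Mu1} called $\A$ \emph{locally-acyclic} if its spectrum is covered by open sets that come from acyclic subquivers, and showed that this forces $\A=\U$ \cite{Mu1,Mu2}. A sink $s$ gives the simplest way to begin such a cover, because its variable never vanishes together with the variables at its neighbors. One open set is then governed by the quiver $Q-s$. The other is governed by the quiver $Q-N[s]$, in which the neighbors of $s$ are deleted as well.

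Galashin, Lam, Sherman-Bennett, and Speyer \cite{GLSBS} call a quiver \emph{sink-recurrent} if this procedure, combined with mutation, can be continued on both pieces until nothing is left. If we follow only the piece $Q-s$, we obtain the \emph{peelable} quivers, which form the class $\PP'$ of Ladkani \cite{La}. They belong to the class $\PP$ of Kontsevich and Soibelman \cite{KS}. Precise definitions are given in Section~\ref{sec:classes}.

Several results compare these classes. Bucher and Machacek showed that a certain subclass of $\PP$ is locally-acyclic \cite{BM}. Ervin and Jackson showed that Muller's Banff quivers are peelable \cite{EJ}. Hu and Shende proved homological mirror symmetry for sink-recurrent seeds of full rank \cite{HS1}, and then extended it to full subquivers of peelable quivers, which they call \emph{sub-peelable} \cite{HS2}. They show that the quiver of the torus with one boundary component and one marked point is sub-peelable and not sink-recurrent. That quiver is not peelable, and they remark in \cite[Section 2.1]{HS2} that they are not aware of a peelable example. This leaves the following question.

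\begin{question}\label{q:main}
Is every peelable quiver sink-recurrent?
\end{question}

The usual way to show that a quiver is not sink-recurrent is to check that its mutation class contains no sink. For a peelable quiver this is impossible. Instead we must control every sink in a mutation class that is typically infinite. Our first theorem does this under a divisibility assumption. We call a sink \emph{divisible} if the multiplicities of the arrows entering it are all divisible by some integer $m\geq2$.

\begin{theorem}\label{thm:descent}
Let $w$ be a divisible sink of a quiver $Q$.
\begin{enumerate}
\item If $Q$ is sink-recurrent, then $Q-N[w]$ is sink-recurrent.
\item If $Q$ is locally-acyclic, then $Q-N[w]$ is locally-acyclic.
\end{enumerate}
\end{theorem}

The proof restricts cluster variables to the locus where the variable at $w$ and its mutation both vanish. This locus is fixed by a cyclic group of order $m$, and we show that every cluster variable restricts to zero or, up to a unit, to a cluster monomial of $Q-N[w]$. Symmetries of this kind were studied by Lam and Speyer \cite{LS}. Castronovo, Gorsky, Simental, and Speyer used their fixed points to find points outside all cluster tori \cite{CGSS}.

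Theorem~\ref{thm:descent} answers Question~\ref{q:main} for every number of vertices. The smallest counterexamples that we construct are shown in Figure~\ref{fig:ce}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vertex] (1) at (0,0) {1};
\node[vertex] (2) at (0,2.6) {2};
\node[vertex] (3) at (2.8,2.6) {3};
\node[vertex] (4) at (2.8,0) {4};
\node[vertex] (5) at (5,1.3) {5};
\node[vertex] (6) at (7.6,1.3) {6};
\draw[qarrow] (1) to node[left] {$2$} (2);
\draw[qarrow] (2) to (3);
\draw[qarrow] (2) to (4);
\draw[qarrow] (3) to (1);
\draw[qarrow] (4) to (1);
\draw[qarrow] (3) to (4);
\draw[qarrow] (4) to (5);
\draw[qarrow] (5) to (3);
\draw[qarrow] (5) to node[above] {$m$} (6);
\end{tikzpicture}
\caption{The quiver $Q_{6,m}$. For $m\geq 2$ it is peelable and not sink-recurrent. Labels on arrows are multiplicities.}\label{fig:ce}
\end{figure}

\begin{theorem}\label{thm:ce}
Every peelable quiver with at most five vertices is sink-recurrent. For each $n\geq6$ there are infinitely many mutation classes of connected quivers with $n$ vertices that are peelable and locally-acyclic, but neither sink-recurrent nor Banff.
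\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:peel}, Corollary~\ref{cor:notsr}, Lemma~\ref{lem:notbanff}, and Lemma~\ref{lem:five}.
\end{proof}

We do not determine whether every quiver in $\PP$ is locally-acyclic. However, the second part of Theorem~\ref{thm:descent} shows that this problem is no easier for peelable quivers than for all of their full subquivers.

\begin{theorem}\label{thm:P}
Every quiver in $\PP$ is sub-peelable. Moreover, the following statements are equivalent:
\begin{enumerate}
\item Every peelable quiver is locally-acyclic.
\item Every quiver in $\PP$ is locally-acyclic.
\item Every sub-peelable quiver is locally-acyclic.
\end{enumerate}
\end{theorem}

By \cite[Theorem 1.7]{HS2}, the upper cluster variety of a full rank seed with sub-peelable mutable part is smooth, is of finite type, and satisfies homological mirror symmetry. The first claim of Theorem~\ref{thm:P} shows that this result covers the whole class $\PP$.

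Section~\ref{sec:background} collects the definitions and known results that we use. Theorem~\ref{thm:descent} is proved in Section~\ref{sec:descent}, the lemmas for Theorem~\ref{thm:ce} in Section~\ref{sec:ce}, and Theorem~\ref{thm:P} in Section~\ref{sec:P}.

\section{Background}\label{sec:background}

\subsection{Quivers and mutation}

For vertices $i,j$ of a quiver let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$. The vertices are \hdef{adjacent}, or \hdef{neighbors}, if $b_{ij}\neq0$. We write $N(s)$ for the set of neighbors of $s$, and $N[s]=N(s)\cup\{s\}$. The full subquiver of $Q$ on a set $J$ is denoted $Q|_J$, and the one on the complement of $J$ is denoted $Q-J$. An isolated vertex counts as both a sink and a source.

\begin{definition}
The \hdef{mutation} of $Q$ at $k$ is the quiver $\mu_k(Q)$ on the same vertex set with
\[
b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\
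b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise,}\end{cases}
\]
where $[a]_+=\max(a,0)$. In an \hdef{ice quiver} some vertices are declared \hdef{frozen} and the rest \hdef{mutable}. We mutate only at mutable vertices, and we ignore arrows between frozen ones.
\end{definition}

Mutation at $k\in J$ commutes with restriction to $J$. The next observation is attributed to Schr\"oer in \cite[Section 4]{Mi}, where it is used to rule out maximal green sequences in an entire mutation class.

\begin{lemma}\label{lem:gcd}
For each vertex $w$ of a quiver, the number $\gcd_j(b_{jw})$ is invariant under mutation.
\end{lemma}
\begin{proof}
Mutation at $w$ changes only the signs of the $b_{jw}$. Mutation at $k\neq w$ negates $b_{kw}$ and adds multiples of it to the other $b_{jw}$.
\end{proof}

\begin{definition}
Let $Q$ have vertex set $I$. The \hdef{framed quiver} $\hat Q$ is obtained by adding a frozen vertex $i^*$ and an arrow $i\to i^*$ for each $i\in I$. After any sequence of mutations of $\hat Q$, the \hdef{$c$-vector} of $k\in I$ is $c_k=(b_{ki^*})_{i\in I}$. A \hdef{reddening sequence} is a sequence of mutations after which $c_k\leq0$ for all $k$.
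\end{definition}

\begin{theorem}[\cite{DWZ}]\label{thm:sign}
Every $c$-vector satisfies $c_k\geq0$ or $c_k\leq0$.
\end{theorem}

\subsection{Recursively defined classes of quivers}\label{sec:classes}

\begin{definition}[\cite{GLSBS,HS2,La}]
The empty quiver is both peelable and sink-recurrent. A nonempty quiver is
\begin{itemize}
\item \hdef{peelable} if it is mutation equivalent to a quiver $Q$ with a sink or source $s$ such that $Q-s$ is peelable;
\item \hdef{sink-recurrent} if it is mutation equivalent to a quiver $Q$ with a sink or source $s$ such that $Q-s$ and $Q-N[s]$ are sink-recurrent.
\end{itemize}
A full subquiver of a peelable quiver is called \hdef{sub-peelable}.
\end{definition}

Mutation at a source turns it into a sink and changes nothing else, so allowing only sinks would give the same classes. By induction, acyclic quivers are sink-recurrent and sink-recurrent quivers are peelable.

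\begin{definition}[\cite{KS}]
A \hdef{triangular extension} of $Q_1$ and $Q_2$ is obtained from their disjoint union by adding any number of arrows from $Q_1$ to $Q_2$. The \hdef{class $\PP$} is the smallest class that contains the one-vertex quiver and is closed under mutations and triangular extensions.
\end{definition}

\begin{lemma}[{\cite[Lemma 2.2]{HS2}}]\label{lem:HS}
The class of sub-peelable quivers is closed under mutation, full subquivers, disjoint unions, and adjoining a sink or a source. Every sub-peelable quiver has a reddening sequence.
\end{lemma}

For the Banff quivers of \cite{Mu1} we use the following description.

\begin{theorem}[\cite{EJ}]\label{thm:EJ}
The Banff quivers form the smallest class that contains the acyclic quivers, is closed under mutation, and contains $Q$ whenever $Q$ has a sink or source $s$ with a neighbor $j$ such that $Q-s$ and $Q-j$ are in the class.
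\end{theorem}

\subsection{Cluster algebras and upper cluster algebras}

A \hdef{seed} $S$ consists of an ice quiver and algebraically independent variables $x_j=x_{j;S}$, one at each mutable or frozen vertex. For a mutable vertex $k$ put
\[
P_k=\prod_j x_j^{[b_{jk}]_+}+\prod_jx_j^{[-b_{jk}]_+},\qquad x_k'=\frac{P_k}{x_k}.
\]
The seed $\mu_k(S)$ has the mutated quiver, and $x_k'$ in place of $x_k$. For a set $J$ of mutable vertices we write $S|_J$ for the full subquiver on $J$.

\begin{definition}
Fix a seed with ice quiver $\widetilde Q$ and consider all seeds obtained from it by mutations. The \hdef{cluster algebra} $\A(\widetilde Q)$ is the ring generated by their variables and the inverses of the frozen variables. The \hdef{upper cluster algebra} $\U(\widetilde Q)$ is the intersection of their Laurent polynomial rings $\Z[x_{j;S}^{\pm1}]$.
\end{definition}

We have $\A\subseteq\U$ by \cite{FZ1}. If the mutable part of some seed is acyclic, then $\A=\U$ by \cite{Mu2}.

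Write $b_k$ for the column $(b_{jk})_j$, where $j$ runs over all vertices. Following \cite{LS}, an ice quiver has \hdef{really full rank} if the columns $b_k$ of its mutable vertices are part of a $\Z$-basis. Framed quivers have this property. It is preserved by mutation, which acts by invertible integer row and column operations \cite[proof of Lemma 3.2]{BFZ}. In particular each $b_k$ is then primitive. Recall that a binomial $1\pm x^u$ with $u$ primitive is an irreducible element of the Laurent polynomial ring.

\begin{lemma}\label{lem:upper}
Let $S$ be a seed.
\begin{enumerate}
\item If $K$ is a set of pairwise non-adjacent mutable vertices, then
\[\U\subseteq\Z[x_j^{\pm1}:j\notin K][x_k,x_k':k\in K].\]
\item If $k$ is mutable and $f\in\U$, then the coefficient of $x_k^{-1}$ in the Laurent expansion of $f$ is divisible by $P_k$.
\item A Laurent monomial in the variables of $S$ that lies in $\U$ has nonnegative exponents at all mutable vertices.
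\end{enumerate}
\end{lemma}
\begin{proof}
Freezing all vertices outside $K$ can only enlarge $\U$. The resulting seed is acyclic, so its upper cluster algebra is its cluster algebra, which is the ring in (1). The case $K=\{k\}$ gives (2). Finally (2) implies (3), because $P_k$ is not a unit.
\end{proof}

\subsection{Locally-acyclic cluster algebras}

Let $I$ be the set of mutable vertices. For a seed $S$ and $J\subseteq I$ put $x_{S,J}=\prod_{j\in I\setminus J}x_{j;S}$. If $S|_J$ is acyclic, then $\A[x_{S,J}^{-1}]$ is the cluster algebra obtained by freezing $I\setminus J$ \cite{Mu1,Mu2}. Muller's definition therefore takes the following form.

\begin{definition}[\cite{Mu1}]\label{def:LA}
A cluster algebra $\A$ is \hdef{locally-acyclic} if the elements $x_{S,J}$ with $S|_J$ acyclic generate the unit ideal of $\A$. A quiver $Q$ is \hdef{locally-acyclic} if $\A(\hat Q)$ is.
\end{definition}

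Let $\widetilde Q$ be any ice quiver with mutable part $Q$. The separation formula \cite[Theorem 3.7]{FZ4} gives a homomorphism $\A(\hat Q)\to\A(\widetilde Q)$ that sends each cluster variable to a unit multiple of the corresponding one. Hence $\A(\widetilde Q)$ is locally-acyclic whenever $Q$ is. In particular, local-acyclicity of quivers is invariant under mutation.

The next lemma is the standard covering argument of \cite{Mu1,GLSBS}.

\begin{lemma}\label{lem:cover}
Let $s$ be a sink of $Q$. If $Q-s$ and $Q-N[s]$ are locally-acyclic, then so is $Q$. In particular, sink-recurrent quivers are locally-acyclic.
\end{lemma}
\begin{proof}
Let $\mathfrak a\subseteq\A(\hat Q)$ be the ideal in Definition~\ref{def:LA}, and let $X=\prod_{i\in N(s)}x_i$. Freezing $s$ gives a locally-acyclic cluster algebra contained in $\A(\hat Q)[x_s^{-1}]$. Clearing denominators in an expression for $1$ shows that $\mathfrak a$ contains a power of $x_s$. Freezing $N(s)$ leaves the mutable quiver $Q-N[s]$ together with the isolated vertex $s$, so in the same way $\mathfrak a$ contains a power of $X$. The exchange relation $x_sx_s'=x_{s^*}+\prod_{i\in N(s)}x_i^{b_{is}}$ shows that $x_s$ and $X$ generate the unit ideal. Thus $\mathfrak a$ is the unit ideal.
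\end{proof}

We need one family of locally-acyclic quivers that does not come from sinks.

\begin{theorem}[{\cite[Section 3.2]{Mi}}]\label{thm:Mills}
The quiver of a triangulated surface with exactly one boundary component and exactly one marked point is locally-acyclic.
\end{theorem}

\section{Proof of Theorem~\ref{thm:descent}}\label{sec:descent}

Throughout this section $Q$ is a quiver with vertex set $I$ of size $n$, and $w$ is a sink such that every $b_{iw}$ with $i\in I$ is divisible by $m\geq2$. We put
\[
N=N(w),\qquad W=Q-N[w],\qquad \A=\A(\hat Q),\qquad\U=\U(\hat Q).
\]
Let $\tW$ be the ice quiver obtained from $\hat Q$ by deleting $w$ and $w^*$ and freezing $N$. It has $2n-2$ vertices and mutable part $W$. Seeds of $\A$ will be denoted $S$, with variables $x_j$ and exchange polynomials $P_k$. Seeds of $\A(\tW)$ will be denoted $T$, with variables $z_l$ and exchange polynomials $P^T_l$. We identify the initial variables of $\tW$ with the corresponding initial variables of $\hat Q$.

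\subsection{The restriction homomorphism}

In the initial seed we have $P_w=x_{w^*}+\prod_{i\in N}x_i^{b_{iw}}$. Let $L$ be the Laurent polynomial ring in the initial variables of $\tW$. By Lemma~\ref{lem:upper}(1),
\[
\U\subseteq L[x_{w^*}^{\pm1}][x_w,x_w']\cong L[x_{w^*}^{\pm1}][a,a']/(aa'-P_w).
\]
We can therefore define a homomorphism $\varphi$ from this ring to $L$ which is the identity on $L$ and satisfies
\[
\varphi(x_w)=\varphi(x_w')=0,\qquad\varphi(x_{w^*})=-\prod_{i\in N}x_i^{b_{iw}}.
\]

\begin{lemma}\label{lem:phi}
We have $\A(\tW)\subseteq\varphi(\A)$ and $\varphi(\U)\subseteq\U(\tW)$.
\end{lemma}
\begin{proof}
Let $T$ be a seed of $\A(\tW)$, and apply a sequence of mutations that produces $T$ to the initial seed of $\A$. Neither $w$ nor $w^*$ is adjacent to a vertex of $W$. So the arrows at $w$ and $w^*$ never change, and the exchange relations along the two sequences agree. We obtain a seed of $\A$ whose variables are $x_w$, $x_{w^*}$, and the variables of $T$. Its mutation at $w$ still produces $x_w'$.

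The variables of $T$ lie in $L$, so they are fixed by $\varphi$ and belong to $\varphi(\A)$. For $i\in N$ the variable $x_i$ divides the unit $\varphi(x_{w^*})$ in $\varphi(\A)$, so it is invertible there. The other frozen variables of $\tW$ are already invertible in $\A$. This proves the first inclusion.

Let $f\in\U$. By Lemma~\ref{lem:upper}(1), the product of $f$ with some monomial in the variables of $T$ is a polynomial in those variables and $x_{w^*}^{\pm1},x_w,x_w'$. Applying $\varphi$ shows that $\varphi(f)$ is a Laurent polynomial in the variables of $T$. Since $T$ is arbitrary, this proves the second inclusion.
\end{proof}

Divisibility is used only in the next lemma.

\begin{lemma}\label{lem:zero}
For every seed $S$ of $\A$ we have $\varphi(x_{w;S})=0$.
\end{lemma}
\begin{proof}
Grade the initial Laurent polynomial ring by $\Z/m\Z$, giving $x_w$ degree $1$ and all other initial variables degree $0$. We claim that in every seed the variable at $w$ is homogeneous of degree $\pm1$ and all others are homogeneous of degree $0$. Suppose this holds for $S$. By Lemma~\ref{lem:gcd}, applied to the mutable part, $x_{w;S}$ occurs in each $P_k$ with exponent divisible by $m$. So every $P_k$ has degree $0$, and $\deg x_k'=-\deg x_k$. The claim follows by induction.

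A homogeneous element of $L[x_{w^*}^{\pm1}][x_w,x_w']$ of nonzero degree lies in the ideal $(x_w,x_w')$, so it is sent to zero by $\varphi$.
\end{proof}

\subsection{Shadows of seeds}

By a \hdef{monomial of $T$} we mean an element $\pm z^e$, where $e\in\Z^{2n-2}$ is indexed by the vertices of $\tW$.

\begin{definition}
A seed $T$ of $\A(\tW)$ is a \hdef{shadow} of a seed $S$ of $\A$ if
\begin{enumerate}
\item for every mutable or frozen vertex $j\neq w$, the element $\varphi(x_{j;S})$ is a monomial $\pm z^{e_j}$ of $T$; and
\item the vectors $e_j$ generate $\Z^{2n-2}$.
\end{enumerate}
\end{definition}

The initial seed of $\A(\tW)$ is a shadow of the initial seed of $\A$. We record two properties of any shadow. First, by Lemma~\ref{lem:phi} and Lemma~\ref{lem:upper}(3), the mutable coordinates of each $e_j$ are nonnegative. They are zero if $j$ is frozen, since then $x_j^{-1}\in\U$.

Second, Lemma~\ref{lem:zero} gives $\varphi(P_w)=0$ in the seed $S$, so that
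\begin{equation}\label{eq:relation}
\sum_{j\neq w}b_{jw}e_j=0.
\end{equation}
The $2n-1$ vectors $e_j$ generate a lattice of rank $2n-2$, and $b_w$ is primitive. Hence every integer relation among them is a multiple of \eqref{eq:relation}.

\begin{lemma}\label{lem:key}
Let $T$ be a shadow of $S$, and let $k\neq w$ be a mutable vertex that is not adjacent to $w$ in $S$. There is a mutable vertex $l$ of $T$ with the following properties.
\begin{enumerate}
\item The $l$-th coordinate of $e_k$ is $1$, and that of $e_j$ is $0$ for all $j\neq k,w$.
\item The element $\varphi(P_k)$ is the product of $P_l^T$ and a monomial of $T$ not involving $z_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the lattice generated by the $e_j$ with $j\neq k,w$, and let $H=\Z[z^e:e\in\Lambda]$. The relation \eqref{eq:relation} does not involve $e_k$, so
\begin{equation}\label{eq:split}
\Z^{2n-2}=\Lambda\oplus\Z e_k.
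\end{equation}
Thus the Laurent polynomial ring of $T$ is a Laurent polynomial ring over $H$ in the single variable $\xi=\varphi(x_k)$.

Since $P_k$ involves neither $x_k$ nor $x_w$, its image is a unit of $H$ times $1\pm z^u$, where $u=\sum_{j\neq w} b_{jk}e_j$. The columns $b_k$ and $b_w$ are part of a $\Z$-basis, and both have entry $0$ at $w$. So the image $u$ of $b_k$ in $\Z^{2n-1}/\Z b_w\cong\Z^{2n-2}$ is primitive. Hence $\varphi(P_k)$ is irreducible, and in particular it is not a unit.

Apply Lemma~\ref{lem:upper}(1) to $K=\{k,w\}$, and Lemma~\ref{lem:zero} to $S$ and $\mu_w(S)$. We obtain
\[
\varphi(\U)\subseteq H[\,\xi,\ \varphi(P_k)\xi^{-1}].
\]
Consequently, the coefficient of $\xi^{-1}$ in any element of $\varphi(\U)$ is divisible by $\varphi(P_k)$.

Suppose that every mutable coordinate that is positive on $e_k$ is also positive on some $e_j$ with $j\neq k,w$. Then for large $r$ the monomial
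\[
h=\xi^{-1}\prod_{j\neq k,w}\varphi(x_j)^r
\]
has nonnegative mutable exponents. So $h\in\A(\tW)$, and $h\in\varphi(\U)$ by Lemma~\ref{lem:phi}. But the coefficient of $\xi^{-1}$ in $h$ is a unit, which is a contradiction.

Therefore some mutable coordinate $l$ is positive on $e_k$ and vanishes on $\Lambda$. By \eqref{eq:split} its value on $e_k$ is $1$. This proves (1).

Now $\varphi(x_k')=\varphi(P_k)\xi^{-1}$ lies in $\U(\tW)$, and it equals $z_l^{-1}$ times a Laurent polynomial in the other variables of $T$. By Lemma~\ref{lem:upper}(2), $P_l^T$ divides $\varphi(P_k)$. As $\varphi(P_k)$ is irreducible, the quotient is a monomial of $T$. It does not involve $z_l$, because neither $P_l^T$ nor $\varphi(P_k)$ does.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $T$ be a shadow of $S$ and let $k\in I$. If $k=w$, or if $k$ is adjacent to $w$ in $S$, then $T$ is a shadow of $\mu_k(S)$. Otherwise $\mu_l(T)$ is a shadow of $\mu_k(S)$, where $l$ is given by Lemma~\ref{lem:key}.
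\end{lemma}
\begin{proof}
Mutation at $w$ changes no variable $x_j$ with $j\neq w$.

If $k$ is adjacent to $w$, then exactly one of the two terms of $P_k$ contains $x_w$, and $\varphi$ sends that term to zero. Let $M$ be the other term. Then $\varphi(x_k')=\varphi(M)/\varphi(x_k)$ is a monomial of $T$. Its exponent is $-e_k$ plus an integer combination of the other $e_j$, so the new exponents generate the same lattice.

In the remaining case Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:new}
\varphi(x_k')=z_l'\cdot h,
\end{equation}
where $h$ is a monomial of $T$ not involving $z_l$. The other $\varphi(x_j)$ do not involve $z_l$ either, so all of these are monomials of $\mu_l(T)$. By \eqref{eq:split}, $\Lambda$ consists of all vectors with $l$-th coordinate zero. Hence the new exponents again generate $\Z^{2n-2}$.
\end{proof}

\begin{corollary}\label{cor:onto}
Every seed of $\A$ has a shadow, and $\varphi(\A)=\A(\tW)$.
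\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{lem:shadow} by induction. It implies that $\varphi$ sends every generator of $\A$ into $\A(\tW)$. The reverse inclusion is part of Lemma~\ref{lem:phi}.
\end{proof}

\subsection{Shadows of subquivers}

We now follow what happens in the shadow when vertices are deleted.

\begin{definition}
Let $T$ be a shadow of $S$ and let $J\subseteq I$. We denote by $J^\flat$ the set of mutable vertices $l$ of $T$ such that $z_l$ occurs in no $\varphi(x_j)$ with $j\notin J\cup\{w\}$. We call $J$ \hdef{admissible} in $S$ if either $w\in J$ or no vertex of $J$ is adjacent to $w$.
\end{definition}

The set $I^\flat$ contains all mutable vertices of $T$. Since the $e_j$ generate the lattice, we have $\emptyset^\flat=\{w\}^\flat=\emptyset$.

\begin{lemma}\label{lem:mutJ}
Let $J$ be admissible in $S$ and let $k\in J$. Then $J$ is admissible in $\mu_k(S)$. For the shadow of $\mu_k(S)$ given by Lemma~\ref{lem:shadow}, the set $J^\flat$ is unchanged, and the quiver on it is either $T|_{J^\flat}$ or a mutation of $T|_{J^\flat}$.
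\end{lemma}
\begin{proof}
If $w\notin J$, then $k$ is not adjacent to $w$, so the arrows at $w$ do not change. This gives admissibility. The elements $\varphi(x_j)$ with $j\notin J$ do not change. If the shadow is mutated at $l$, then $z_l$ occurs in none of them by Lemma~\ref{lem:key}(1). So $l\in J^\flat$, and $J^\flat$ is the same for both shadows.
\end{proof}

\begin{lemma}\label{lem:sinks}
Let $T$ be a shadow of $S$ and let $J$ be admissible. Let $s$ be a sink or source of $S|_J$, and let $K$ be its set of neighbors in $J$. Put $J_1=J\setminus\{s\}$ and $J_2=J_1\setminus K$.
\begin{enumerate}
\item[(a)] If $s=w$, then $J_2$ is admissible and $J_2^\flat=J^\flat$. Also $(J\setminus\{j\})^\flat=J^\flat$ for each $j\in K$.
\item[(b)] If $s$ is adjacent to $w$, then $J_1$ is admissible and $J_1^\flat=J^\flat$.
\item[(c)] Otherwise $J_1$ and $J_2$ are admissible, and $\Gamma=T|_{J^\flat}$ has a sink or source $l$ with
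\[T|_{J_1^\flat}=\Gamma-l\qquad\text{and}\qquad T|_{J_2^\flat}=\Gamma-N[l].\]
\end{enumerate}
\end{lemma}
\begin{proof}
The claims about admissibility follow directly from the definition. For $j\neq w$ let $\bar e_j$ be the projection of $e_j$ to the coordinates in $J^\flat$. These vectors are nonnegative, and $\bar e_j=0$ for $j\notin J$. For $J'\subseteq J$, the set $(J')^\flat$ is obtained from $J^\flat$ by deleting the supports of the $\bar e_j$ with $j\in J\setminus J'$ and $j\neq w$.

(a) Projecting \eqref{eq:relation} gives $\sum_{j\in K}b_{jw}\bar e_j=0$. The coefficients are nonzero and have the same sign, so $\bar e_j=0$ for every $j\in K$.

(b) By admissibility $w\in J$, so $w\in K$. All variables indexed by $K$ lie in the same term of $P_s$. Hence the term $M$ that does not contain $x_w$ contains no variable indexed by $J$. By Lemma~\ref{lem:shadow}, $\varphi(x_s')$ is a monomial of $T$ with nonnegative mutable exponents. The equation $\varphi(x_s)\varphi(x_s')=\varphi(M)$ now forces $\bar e_s=0$.

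(c) Let $l\in J^\flat$ be given by Lemma~\ref{lem:key} for $k=s$. By part (2) of that lemma, the column of $l$ in $T$ is $\pm\sum_{j\neq w}b_{js}e_j$. Its projection to $J^\flat$ is
\[
\pm\sum_{j\in K}|b_{js}|\,\bar e_j.
\]
So $l$ is a sink or source of $\Gamma$, and its set of neighbors in $\Gamma$ is the union of the supports of the $\bar e_j$ with $j\in K$.

It remains to show that the support of $\bar e_s$ is $\{l\}$. By \eqref{eq:new} we have
\[
\varphi(x_s)\cdot h\cdot P_l^T/z_l=\varphi(P_s).
\]
The mutable exponents of $h$ are nonnegative, by Lemma~\ref{lem:upper}(3) applied to $\mu_l(T)$. For $p\in J^\flat\setminus\{l\}$, compare the lowest powers of $z_p$ on the two sides. On the right the lowest exponent is $0$, since one term of $P_s$ contains no variable indexed by $J$. The lowest exponent in $P_l^T$ is also $0$. Therefore $z_p$ occurs in neither $\varphi(x_s)$ nor $h$.
\end{proof}

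\begin{corollary}\label{cor:descend}
Let $T$ be a shadow of $S$ and let $J$ be admissible. If $S|_J$ is sink-recurrent, then so is $T|_{J^\flat}$. If $S|_J$ is acyclic, then so is $T|_{J^\flat}$.
\end{corollary}
\begin{proof}
We use induction on $|J|$. If $J$ is empty, then so is $J^\flat$.

Let $S|_J$ be nonempty and sink-recurrent. By Lemma~\ref{lem:mutJ} we may mutate at vertices of $J$. So we may assume that $S|_J$ has a sink or source $s$ for which $S|_{J_1}$ and $S|_{J_2}$ are sink-recurrent. In cases (a) and (b) of Lemma~\ref{lem:sinks} the claim is the induction hypothesis for $J_2$ and $J_1$, respectively. In case (c) the induction hypothesis shows that $\Gamma-l$ and $\Gamma-N[l]$ are sink-recurrent. Hence so is $\Gamma$.

If $S|_J$ is nonempty and acyclic, take any sink $s$ of it. Cases (a) and (b) follow by induction as before. In case (c), $\Gamma$ is obtained by adjoining a sink or source to the acyclic quiver $\Gamma-l$, so it is acyclic.
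\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
For (1), apply Corollary~\ref{cor:descend} to the initial seeds and $J=I$.

For (2), write $1=\sum_\alpha a_\alpha\, x_{S_\alpha,J_\alpha}$ with $a_\alpha\in\A$ and each $S_\alpha|_{J_\alpha}$ acyclic. By Corollary~\ref{cor:onto}, each $S_\alpha$ has a shadow $T_\alpha$, and applying $\varphi$ gives an identity in $\A(\tW)$. The terms with $w\notin J_\alpha$ vanish by Lemma~\ref{lem:zero}. In every other term $J_\alpha$ is admissible, so $T_\alpha|_{J_\alpha^\flat}$ is acyclic by Corollary~\ref{cor:descend}. By the definition of $J_\alpha^\flat$, the element $\varphi(x_{S_\alpha,J_\alpha})$ is divisible in $\A(\tW)$ by the product of the mutable variables of $T_\alpha$ outside $J_\alpha^\flat$. Hence $\A(\tW)$ is locally-acyclic.

Finally, specialize to $1$ all frozen variables of $\tW$ except those at the vertices $l^*$ with $l\in W$. This gives a homomorphism $\A(\tW)\to\A(\hat W)$ that sends each cluster variable to the corresponding one. Therefore $W$ is locally-acyclic.
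\end{proof}

\section{Counterexamples to Question~\ref{q:main}}\label{sec:ce}

Let $D$ and $R$ be the full subquivers of Figure~\ref{fig:ce} on $\{1,\dots,4\}$ and $\{1,\dots,5\}$. Thus $D$ has the arrows
\[
1\rightrightarrows2,\quad 2\to3,\quad2\to4,\quad3\to1,\quad4\to1,\quad3\to4,
\]
and $R$ has in addition $4\to5\to3$. The quiver $D$ comes from the torus with one boundary component and one marked point. Both quivers, and the computations with them that we repeat below, appear in \cite[Example 2.4]{HS2}.

\begin{definition}
For $n\geq6$ and $m\geq1$, the quiver $Q_{n,m}$ is obtained from $R$ by adding vertices $6,\dots,n$, and $m$ arrows from each of $5,\dots,n-1$ to $n$.
\end{definition}

The quiver $Q_{n,m}$ is connected, the vertex $w=n$ is a sink, and $Q_{n,m}-N[w]=D$.

\begin{lemma}\label{lem:peel}
The quiver $Q_{n,m}$ is peelable and locally-acyclic. Different values of $m$ give different mutation classes, even up to relabeling.
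\end{lemma}
\begin{proof}
Mutating $R$ at $5,3,1,2$, in this order, gives the quiver with arrows
\[
3\rightrightarrows1,\quad1\to2\to3,\quad1\to4\to3,\quad5\to2,\quad5\to4.
\]
Here $5$ is a source. Deleting $N[5]$ leaves an acyclic quiver. Deleting only $5$ and then mutating at $2$ and $4$ gives the acyclic quiver with arrows $3\to2\to1$ and $3\to4\to1$. So $R$ is sink-recurrent.

The quiver $Q_{n,m}-w$ consists of $R$ and isolated vertices, so it is sink-recurrent as well. In particular $Q_{n,m}$ is peelable. Since $D$ is locally-acyclic by Theorem~\ref{thm:Mills}, Lemma~\ref{lem:cover} shows that $Q_{n,m}$ is locally-acyclic. The largest of the invariants in Lemma~\ref{lem:gcd} is $m$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:D}
No quiver mutation equivalent to $D$ has a sink or a source.
\end{lemma}
\begin{proof}
For $k=1,2,3,4$, an isomorphism $D\to\mu_k(D)$ sends $(1,2,3,4)$ to
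\[(2,1,3,4),\quad(2,1,3,4),\quad(2,4,1,3),\quad(3,1,4,2),\]
respectively. So every quiver in the class is isomorphic to $D$, which has no sink or source.
\end{proof}

\begin{corollary}\label{cor:notsr}
For $m\geq2$ the quiver $Q_{n,m}$ is not sink-recurrent.
\end{corollary}
\begin{proof}
The sink $w$ is divisible, and $D$ is not sink-recurrent by Lemma~\ref{lem:D}. Now apply Theorem~\ref{thm:descent}(1).
\end{proof}

The divisibility assumption cannot be dropped from Theorem~\ref{thm:descent}(1). Indeed, mutating $Q_{6,1}$ at $5,3,1,2,6$ makes $5$ a source with neighbors $2$ and $6$. Deleting $5$ leaves a quiver that becomes acyclic after mutation at $2,4,6$. Deleting $N[5]$ leaves one that becomes acyclic after mutation at $4$. So $Q_{6,1}$ is sink-recurrent, although $D$ is not.

\begin{lemma}\label{lem:notbanff}
For $m\geq2$ the quiver $Q_{n,m}$ is not Banff.
\end{lemma}
\begin{proof}
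We use the notation of Section~\ref{sec:descent} with $W=D$. Suppose that $Q_{n,m}$ is Banff. Then there are a seed $S$, a shadow $T$, and a set $J\ni w$ such that $S|_J$ is Banff and $J^\flat=\{1,2,3,4\}$; the initial seeds with $J=I$ are an example. Choose them with $|J|$ minimal. Since $\{w\}^\flat=\emptyset$, we have $J\neq\{w\}$.

By Lemma~\ref{lem:mutJ} these conditions survive mutation at vertices of $J$. By Lemma~\ref{lem:D}, case (c) of Lemma~\ref{lem:sinks} never occurs. In particular $S|_J$ has an arrow, since otherwise any vertex of $J\setminus\{w\}$ would fall under case (c).

By Theorem~\ref{thm:EJ} we may therefore assume that $S|_J$ has a sink or source $s$ with a neighbor $j$, such that deleting either of them leaves a Banff quiver. (An acyclic quiver with an arrow also has such a pair.) If $s=w$, then by case (a) we can replace $J$ with $J\setminus\{j\}$. If $s$ is adjacent to $w$, then by case (b) we can replace $J$ with $J\setminus\{s\}$. Both contradict minimality.
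\end{proof}

We finish by showing that six vertices are necessary.

\begin{lemma}\label{lem:five}
Every peelable quiver with at most five vertices is sink-recurrent.
\end{lemma}
\begin{proof}
We first recall why a three-vertex quiver with a reddening sequence is mutation equivalent to an acyclic quiver. Suppose instead that every quiver in its class is an oriented triangle. Let $p_i>0$ be the multiplicity of the side opposite to the vertex $i$. If $i\to k\to j\to i$, then mutation at $k$ replaces $p_k$ by $p_ip_j-p_k$ and $c_k$ by $-c_k$. By Theorem~\ref{thm:sign}, the only other change to the $c$-vectors is either $c_i\mapsto c_i+p_jc_k$ or $c_j\mapsto c_j+p_ic_k$. In both cases $p_1c_1+p_2c_2+p_3c_3$ is unchanged. This vector is positive at the start, so the $c$-vectors can never all be nonpositive.

Now let $Q$ be nonempty and peelable with at most five vertices. After mutation it has a sink $s$ with $Q-s$ peelable, and $Q-s$ is sink-recurrent by induction. If $s$ is isolated, we are done. Otherwise $Q-N[s]$ has at most three vertices, and it has a reddening sequence by Lemma~\ref{lem:HS}. So it is mutation equivalent to an acyclic quiver, and hence it is sink-recurrent.
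\end{proof}

\section{Proof of Theorem~\ref{thm:P}}\label{sec:P}

The following lemma is a form of the uniform sign-coherence of Cao and Li \cite{CL}.

\begin{lemma}\label{lem:flip}
Let $\Gamma$ be a quiver, and let $J$ be a set of vertices such that no arrow enters $J$ from its complement. Let $\mu$ be a reddening sequence of $\Gamma|_J$. Then $\mu(\Gamma)-J=\Gamma-J$, and no arrow of $\mu(\Gamma)$ leaves $J$.
\end{lemma}
\begin{proof}
For $v\notin J$ let $a_v=(b_{iv})_{i\in J}\geq0$, computed in $\Gamma$. Mutate $\Gamma$ and the framed quiver of $\Gamma|_J$ in parallel. We claim that $b_{kv}=c_k\cdot a_v$ for all $k\in J$ and $v\notin J$ at every stage. This is true at the start. If it holds before a mutation at $k$, then Theorem~\ref{thm:sign} gives $[\pm b_{kv}]_+=[\pm c_k]_+\cdot a_v$, so by the mutation rule it holds afterwards.

For fixed $k$ the numbers $b_{kv}$ are thus all nonnegative or all nonpositive. So mutation at $k$ changes no arrows between vertices outside $J$. At the end $c_k\leq0$, and hence $b_{kv}\leq0$, for all $k\in J$ and $v\notin J$.
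\end{proof}

\begin{lemma}\label{lem:tri}
A triangular extension of two sub-peelable quivers $Q_1$ and $Q_2$ is sub-peelable.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:HS} throughout. The disjoint union is sub-peelable. So it suffices to take a sub-peelable triangular extension $E$ of $Q_1$ and $Q_2$, and to add one arrow $i\to j$ with $i\in Q_1$ and $j\in Q_2$.

Let $\Gamma$ be obtained from $E$ by adding a vertex $v$ and arrows $i\to v\to j$. Let $\mu$ be a reddening sequence of $Q_1$. By Lemma~\ref{lem:flip}, $v$ is a source of $\mu(\Gamma)$. Since $\mu(\Gamma)-v=\mu(E)$ is sub-peelable, so are $\mu(\Gamma)$ and $\Gamma$. Therefore $\mu_v(\Gamma)-v$ is sub-peelable, and this quiver is $E$ with one more arrow $i\to j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
The sub-peelable quivers include the one-vertex quiver. They are closed under mutation, and by Lemma~\ref{lem:tri} under triangular extensions. So they include $\PP$, and (3) implies (2). Adjoining a sink or source is a triangular extension, so every nonempty peelable quiver is in $\PP$. Hence (2) implies (1).

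Assume (1), and let $W$ be a full subquiver of a peelable quiver $E$. Let $Q$ be obtained from $E$ by adding a sink $w$ with two arrows from each vertex of $E$ outside $W$. Then $Q$ is peelable, so it is locally-acyclic. The sink $w$ is divisible and $Q-N[w]=W$. By Theorem~\ref{thm:descent}(2), $W$ is locally-acyclic. This proves (3).
\end{proof}

\end{document}
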